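\documentclass[prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}

\title{Path integral action of a particle on curved noncommutative spaces\\
and in non-uniform gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The states of a particle on a noncommutative space are Hilbert-Schmidt operators. By resolving only their left index in coherent states, we obtain a real time path integral in configuration space and prove that it converges to the propagator. The construction applies to every finite matrix geometry, with any gauge field and any potential. It gives an exact action, nonlocal in time, of which the known action on the noncommutative plane is a special case. We work this action out for the plane in a non-uniform magnetic field, for the fuzzy sphere and fuzzy $\mathbb{CP}^d$, and for three dimensional fuzzy space. For every quantized compact K\"ahler manifold and every isometric embedding, we prove that on smooth paths it tends to the ordinary action in the commutative limit, with no residual curvature potential.
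\end{abstract}

\maketitle

Coordinates that fail to commute were proposed by Snyder as a cure for ultraviolet divergences \cite{snyder}. They returned in arguments about localization in quantum gravity \cite{dop} and in string theory \cite{wit}. Many of the spaces met since then are curved. The fuzzy sphere \cite{madore} is the simplest of them, and in matrix models any set of Hermitian matrices may be read as the coordinates of such a space. Quantum mechanics can be formulated on all of them in terms of Hilbert-Schmidt operators, as was done for the plane in \cite{laure}. Much less is known about what replaces the action of a particle.

On the plane, path integrals were set up in phase space \cite{acat} and with coherent states \cite{spal}. Gangopadhyay and Scholtz \cite{gs} then derived an action for the position $z=(x_1+ix_2)/\sqrt{2\theta}$ alone,
\begin{equation}
S=\int dt\left[m\theta\,\dot{\bar z}\Big(1+\frac{i}{\Omega}\partial_t\Big)^{-1}\dot z-V(\bar z,z)\right],
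\qquad \Omega=\frac{\hbar}{m\theta},
\label{gsaction}
\end{equation}
which we quote with the sign as corrected in \cite{gs2}. It has been extended to a uniform magnetic field \cite{gs2} and to noncommuting momenta \cite{gh}. The method rests on Gaussian momentum integrals, takes the continuum limit formally, and leaves a differential operator acting on the end points. For general gauge fields, the path integrals known to us either retain the momenta \cite{worldline} or are expanded in $\theta$ \cite{chai}. On three dimensional fuzzy space and the fuzzy sphere, the actions derived in \cite{sch,snpc} contain a second, auxiliary copy of the coordinates, which is eliminated only at the level of the classical motion. It is suggested in \cite{snpc} that integrating this copy out should give a nonlocal action, as it does on the plane \cite{sch}.

In this paper we find the action on a general noncommutative space, eq.~(\ref{action}) below, and prove that the corresponding time sliced integral converges in real time. We then evaluate the action in three cases and determine its commutative limit on K\"ahler manifolds. The method is to slice only the left index of the wave function, and to evolve the right index exactly along each path. Several ingredients are borrowed. The two indices were pictured as the ends of a dipole or string in \cite{dipole}. Time slicing with antinormal symbols and its convergence are known for ordinary coherent state integrals \cite{slicing}. Keeping a subsystem as an exact amplitude along a path goes back to Pechukas \cite{pech}. The operator that drives the right index is the one used in \cite{quasi} to define quasi-coherent states.

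Let us first fix the setting. Configuration space is a separable Hilbert space $\mathcal{H}_c$ on which Hermitian coordinates $\hat x_a$ act. The quantum Hilbert space $\mathcal{H}_q$ consists of the Hilbert-Schmidt operators on $\mathcal{H}_c$, with $(\phi|\psi)={\rm tr}(\phi^\dagger\psi)$. The Hamiltonian is
\begin{equation}
H\psi=\frac{\kappa}{2}\sum_a\Delta_a^2\psi+\hat V\psi,\qquad
\Delta_a\psi=\hat y_a\psi-\psi\hat x_a,\qquad \kappa=\frac{\hbar^2}{m\theta^2}.
\label{ham}
\end{equation}
Here $\theta$ sets the scale of noncommutativity and the $\hat y_a$ are covariant coordinates \cite{mssw}, equal to $\hat x_a$ when there is no gauge field. On the plane $[\hat x_1,\hat x_2]=i\theta$, and the choice $\hat y_a=\hat x_a+(e\theta/\hbar)\epsilon_{ab}\hat A_b$ turns (\ref{ham}) into $(\vec P-e\vec A)^2/2m+\hat V$. In general we impose no commutation relations.

We also need a smooth family of normalized coherent states $|u\rangle\in\mathcal{H}_c$, labelled by the points of a manifold $M$, with
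\begin{equation}
P_u=|u\rangle\langle u|,\qquad \int d\mu(u)\,P_u=1,\qquad
\Q(f)\equiv\int d\mu(u)\,f(u)P_u .
\label{res}
\end{equation}
We write $\hat y_a=\Q(y_a)$ with real functions $y_a$. For finite matrices this is possible whenever $\langle u|A|u\rangle\equiv0$ implies $A=0$, since then no matrix is orthogonal to the range of $\Q$. Spin coherent states have this property in every dimension, so every matrix geometry is included. Expanding the squares gives the identity on which the construction rests,
\begin{equation}
H\psi=\hat U\psi+\int d\mu(u)\,P_u\,\psi\,h(u),
\label{split}
\end{equation}
where, for any constant $E_0$,
\begin{equation}
h(u)=\frac{\kappa}{2}\sum_a\big(\hat x_a-y_a(u)\big)^2-E_0,\qquad
\hat U=\hat V-\hat R,\qquad
\hat R=\frac{\kappa}{2}\sum_a\big(\Q(y_a^2)-\hat y_a^2\big)-E_0 .
\label{hU}
\end{equation}
Without a gauge field, the same expansion shows that the ordering term $\hat R$ satisfies
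\begin{equation}
\hat R=\int d\mu(u)\,P_u\,h(u).
\label{sumrule}
\end{equation}

To construct the path integral we use only the form (\ref{split}) and the following assumption. The operators $\hat U$ and $h(u)$ are self-adjoint, $h(u)$ is measurable in $u$, and $H$ is essentially self-adjoint on a dense domain $\mathcal{D}$ on which
\begin{equation}
\hat U\psi\in\mathcal{H}_q,\qquad
\int d\mu(u)\,\big\|h(u)\psi^\dagger|u\rangle\big\|<\infty .
\label{assume}
\end{equation}
This is automatic for finite matrices with compact $M$ and continuous $y_a$. We verify it below in the two infinite dimensional examples. For a time step $\tau$ define
\begin{equation}
G_\tau\psi=\int d\mu(u)\,P_u\,\psi\,e^{-i\tau h(u)/\hbar},\qquad
\mathcal{F}_\tau\psi=e^{-i\tau\hat U/\hbar}\,G_\tau\psi .
\end{equation}
These maps are contractions, because (\ref{res}) and the Schwarz inequality give
\begin{equation}
|(\phi|G_\tau\psi)|\le\int d\mu(u)\,\big\|\phi^\dagger|u\rangle\big\|\,\big\|\psi^\dagger|u\rangle\big\|
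\le\|\phi\|\,\|\psi\| .
\label{schwarz}
\end{equation}
For $\psi\in\mathcal{D}$, the integrand of $(G_\tau\psi-\psi)/\tau$ has norm at most $\|h(u)\psi^\dagger|u\rangle\|/\hbar$ and tends to $-iP_u\psi h(u)/\hbar$. Dominated convergence and (\ref{split}) then give $(\mathcal{F}_\tau\psi-\psi)/\tau\to-iH\psi/\hbar$. Chernoff's theorem \cite{chernoff} states that contractions with $\mathcal{F}_0=1$ and with this derivative on a core of $H$ satisfy $\mathcal{F}_{T/n}^{\,n}\to e^{-iTH/\hbar}$ strongly.

The propagator $K={\rm tr}\,[P_{u_f}\,e^{-iTH/\hbar}(P_{u_0})]$ between localized states is therefore
\begin{equation}
K=\lim_{n\to\infty}K_n,\qquad
K_n=\int\prod_{j=1}^n d\mu(u_j)\;\mathcal{A}_n\,\mathcal{B}_n ,
\label{pint}
\end{equation}
where $\tau=T/n$, $u_{n+1}=u_f$ and
\begin{equation}
\mathcal{A}_n=\langle u_1|u_0\rangle\prod_{j=1}^n\langle u_{j+1}|e^{-i\tau\hat U/\hbar}|u_j\rangle,\qquad
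\mathcal{B}_n=\langle u_0|e^{-i\tau h(u_1)/\hbar}\cdots e^{-i\tau h(u_n)/\hbar}|u_f\rangle .
\label{AB}
\end{equation}
When the integrals are done in the order $u_1,\dots,u_n$, each converges absolutely, since its integrand is bounded by a product of two square integrable functions. No star product, boundary operator or undetermined normalization appears.

For finite matrices there is also a rate. Put $\Lambda=\|\hat U\|+\sup_u\|h(u)\|$. By the argument of (\ref{schwarz}), the second $\tau$ derivatives of $\mathcal{F}_\tau$ and of $e^{-i\tau H/\hbar}$ are both bounded by $\Lambda^2/\hbar^2$. The two maps agree to first order, so they differ by at most $\tau^2\Lambda^2/\hbar^2$. Adding the errors of the $n$ steps gives, uniformly in the end points,
\begin{equation}
|K_n-K|\le\frac{\Lambda^2T^2}{\hbar^2\,n}.
\label{rate}
\end{equation}

The action is defined, as usual, by the limit $e^{iS/\hbar}$ of the integrand on a smooth path, $u_j=u(j\tau)$. If $\hat U|u(t)\rangle$ is continuous in $t$, the factors of $\mathcal{A}_n$ equal $1-\tau\langle u|\dot u\rangle-i\tau\langle u|\hat U|u\rangle/\hbar+o(\tau)$ uniformly, except for the first and last, which tend to one. For finite matrices the ordered product in $\mathcal{B}_n$ converges to the solution of a linear differential equation. In the infinite dimensional examples we shall compute it explicitly. We arrive at
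\begin{equation}
S[u]=\int_0^Tdt\,\Big[i\hbar\langle u|\dot u\rangle-\langle u|\hat U|u\rangle\Big]
-i\hbar\ln\langle\chi(T)|u(T)\rangle ,
\label{action}
\end{equation}
where the state $\chi$ is determined by the path through
\begin{equation}
\hbar\,\partial_t|\chi\rangle=i\,h\big(u(t)\big)|\chi\rangle,\qquad |\chi(0)\rangle=|u(0)\rangle .
\label{chi}
\end{equation}
The weight $e^{iS/\hbar}$ is independent of the phases chosen for $|u\rangle$ and has modulus at most one. It is zero if the overlap in (\ref{action}) vanishes. All nonlocality in time resides in this overlap.

As a first application, and as a check against (\ref{gsaction}), we take the plane in a non-uniform field. Here $b=(\hat x_1+i\hat x_2)/\sqrt{2\theta}$, $D(\alpha)=e^{\alpha b^\dagger-\bar\alpha b}$, $|z\rangle=D(z)|0\rangle$ and $d\mu=d^2z/\pi$. With $E_0=\hbar\Omega/2$ we have
\begin{equation}
h(z)=\hbar\Omega\,(b^\dagger-\bar\eta)(b-\eta),\qquad
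\eta(z)=\frac{y_1(z)+iy_2(z)}{\sqrt{2\theta}} .
\end{equation}
We allow any $\hat A_a=\Q(A_a)$ with real Lipschitz functions $A_a$. We allow any $\hat V$ that is the sum of a bounded Hermitian operator and $\Q(v)$, with $v$ real and $|\nabla v|\le C(1+|z|)$. This includes the oscillator, and also the Coulomb potential, since $\Q(1/|z|)$ is bounded.

To verify our assumption, let $\mathcal{D}$ be spanned by the operators $|l\rangle\langle l'|$ built from number states. Then (\ref{assume}) follows from the Gaussian decay of $\langle z|l\rangle$. Regard $\mathcal{H}_c$ as the range of the projector $\Pi$ with kernel $\langle z|z'\rangle$ in $L^2(d\mu)$. Then $\Q(y_a^2)-\hat y_a^2=\Pi[y_a,\Pi]^\dagger[y_a,\Pi]\Pi$. The kernel of $[y_a,\Pi]$ is at most $C|z-z'|e^{-|z-z'|^2/2}$ in modulus, so $\hat R$ is bounded. Up to a bounded term, $H$ therefore equals
\begin{equation}
H'\psi=\Q(f)\psi-\kappa\sum_a\Q(y_a)\psi\hat x_a+\hbar\Omega\,\psi b^\dagger b,\qquad
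f=v+\frac{\kappa}{2}\sum_ay_a^2 .
\end{equation}
Let $\mathcal{N}\psi=b^\dagger b\psi+\psi b^\dagger b+\psi$. From $\Q(f)^\dagger\Q(f)\le\Q(|f|^2)$ and $\Q(|z|^{2p})=b^pb^{\dagger p}$ we get $\|H'\psi\|\le C\|\mathcal{N}\psi\|$. Next, $[b^\dagger b,\Q(f)]=i\Q(\partial_\varphi f)$, where $\varphi=\arg z$. The derivative $\partial_\varphi f$ grows at most quadratically and $\partial_\varphi y_a$ at most linearly, so $\pm i[H',\mathcal{N}]\le C\mathcal{N}$ as forms on $\mathcal{D}$. By Nelson's commutator theorem \cite{rs}, these two bounds make $H'$, and hence $H$, essentially self-adjoint on $\mathcal{D}$. The same argument on $\mathcal{H}_c$ applies to $\hat U$. Thus (\ref{pint}) holds.

To evaluate $\mathcal{B}_n$, put $\eta_j=\eta(z_j)$ for $1\le j\le n$, $\eta_0=z_0$, $\eta_{n+1}=z_f$ and $\delta_j=\eta_{j+1}-\eta_j$. We have $e^{-i\tau h(z_j)/\hbar}=D(\eta_j)e^{-i\Omega\tau b^\dagger b}D(\eta_j)^\dagger$ and $D(\eta_j)^\dagger D(\eta_{j+1})=e^{i\,\im(\bar\eta_j\eta_{j+1})}D(\delta_j)$. Normal ordering the resulting product gives
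\begin{equation}
\mathcal{B}_n=\exp\Big(\sum_{j=0}^n\big[i\,\im(\bar\eta_j\eta_{j+1})-\tfrac12|\delta_j|^2\big]
-\sum_{0\le l<j\le n}e^{-i\Omega\tau(j-l)}\,\bar\delta_l\delta_j\Big).
\label{Bplane}
\end{equation}
On a smooth path $\delta_j=O(\tau)$, except that $\delta_0\to a_0$ and $\delta_n\to-a_f$, where $a_{0,f}=\eta(z_{0,f})-z_{0,f}$. The sums converge to integrals, and we obtain, to all orders in $\theta$ and in the gauge field,
\begin{equation}
S=\int_0^Tdt\left[m\theta\,\dot{\bar\eta}\Big(1+\frac{i}{\Omega}\partial_t\Big)^{-1}\dot\eta
+\hbar\,\im(\bar\eta\dot\eta-\bar z\dot z)-\langle z|\hat U|z\rangle\right]+S_\partial ,
\label{planeaction}
\end{equation}
with $\eta=\eta(z(t))$. The derivation fixes both the inverse operator and the boundary term:
\begin{align}
\Big(1+\frac{i}{\Omega}\partial_t\Big)^{-1}f(t)&=i\Omega\int_t^Tdt'\,e^{-i\Omega(t'-t)}f(t'),
\label{inverse}\\
\frac{i}{\hbar}S_\partial&=e^{-i\Omega T}\bar a_0a_f-\frac{|a_0|^2+|a_f|^2}{2}
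+i\,\im(\bar z_0a_0-\bar z_fa_f)\nonumber\\
&\quad+\int_0^Tdt\,\big[a_fe^{-i\Omega(T-t)}\dot{\bar\eta}-\bar a_0e^{-i\Omega t}\dot\eta\big].
\end{align}
The magnetic coupling is thus proportional to the difference between the areas swept out by $\eta$ and by $z$.

Without a gauge field, $\eta=z$, $\hat R=0$ and $S_\partial=0$, and (\ref{planeaction}) is exactly (\ref{gsaction}) with its normal ordered potential. For a uniform field in the symmetric gauge, $\eta=(1+eB\theta/2\hbar)z$ and $\hat R$ is a constant. The kinetic term then acquires the factor $(1+eB\theta/2\hbar)^2$, and the area term has the coefficient $eB\theta(1+eB\theta/4\hbar)$. Both agree with \cite{gs2}. For the free particle, $G_\tau$ multiplies the plane wave $D(\alpha)$ by $\exp[-(1-e^{-i\Omega\tau})|\alpha|^2]$. Expanding $P_{z_0}$ in plane waves gives
\begin{equation}
K_n=\frac{1}{\sigma_n}\,e^{-|z_f-z_0|^2/\sigma_n},\qquad
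\sigma_n=1+n\big(1-e^{-i\Omega T/n}\big)\to1+i\Omega T .
\end{equation}
The position states of \cite{gs} are $P_z/\sqrt{2\pi\theta}$, and $K/2\pi\theta$ is indeed the free propagator found there, normalization included.

We turn next to fuzzy $\mathbb{CP}^d$ \cite{cpn}, which for $d=1$ is the fuzzy sphere. Here $\mathcal{H}_c$ is the $k$-th symmetric power of $\mathbb{C}^{d+1}$, and $|u\rangle=u^{\otimes k}$ for a unit vector $u$. Let $t_a$ be an orthonormal basis of the traceless Hermitian matrices, and let $J(t)$ denote the sum of the actions of a matrix $t$ on the $k$ factors. With a length $r$ and $\theta=r^2/k$, the coordinates are
\begin{equation}
x_a(u)=r\,u^\dagger t_au,\qquad \hat y_a=\hat x_a=\Q(x_a)=\frac{r\,J(t_a)}{k+d+1}.
\end{equation}
Both $\sum_a\hat x_a^2$ and $\sum_ax_a^2$ are constants, and $\sum_a(u^\dagger t_au)t_a=uu^\dagger-1/(d+1)$. For a suitable $E_0$ it follows that
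\begin{equation}
h(u)=\hbar\Omega_k\,J(1-uu^\dagger),\qquad \Omega_k=\frac{k\,\Omega}{k+d+1}.
\end{equation}
Since $h(u)|u\rangle=0$, eq.~(\ref{sumrule}) gives $\hat U=\hat V$. Equation (\ref{chi}) is solved by $|\chi\rangle=\xi^{\otimes k}$, where $\dot\xi=i\Omega_k(1-uu^\dagger)\xi$ and $\xi(0)=u(0)$.

Choose the phase of $u(t)$ so that $u^\dagger\dot u=0$, and put $\gamma=u^\dagger\xi$. The kinetic part of the weight is then $\bar\gamma(T)^k$. As long as $\gamma\neq0$, we may write $\xi=\gamma(u-iq/\Omega_k)$ with $u^\dagger q=0$. The component of the equation for $\xi$ along $u$ reads $\dot\gamma/\gamma=-i\dot u^\dagger q/\Omega_k$. Integrating it gives
\begin{equation}
S=\int_0^Tdt\,\Big[m\theta(k+d+1)\,q^\dagger\dot u-\langle u|\hat V|u\rangle\Big],
\label{cpaction}
\end{equation}
while the component orthogonal to $u$ determines $q$:
\begin{equation}
\Big(1+\frac{i}{\Omega_k}\nabla_t\Big)q=\dot u-\frac{(\dot u^\dagger q)\,q}{\Omega_k^2},\qquad
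q(0)=0,\qquad \nabla_t=(1-uu^\dagger)\partial_t .
\label{riccati}
\end{equation}
Without the last term, this is the covariant version of (\ref{gsaction}), since the inverse defined by $q(0)=0$ is the adjoint of (\ref{inverse}). Curvature adds a single quadratic term, at every $k$.

As an example take $\hat V=0$ and the geodesic $u=u_0\cos st+u_\perp\sin st$, with $u_0$ and $u_\perp$ orthonormal. Then $\ddot\gamma-i\Omega_k\dot\gamma+s^2\gamma=0$ with $\gamma(0)=1$ and $\dot\gamma(0)=0$, so that
\begin{equation}
e^{iS/\hbar}=\left[\frac{\nu_+e^{-i\nu_-T}-\nu_-e^{-i\nu_+T}}{\nu_+-\nu_-}\right]^k,\qquad
\nu_\pm=\frac{\Omega_k}{2}\pm\sqrt{\frac{\Omega_k^2}{4}+s^2}.
\end{equation}
As $k\to\infty$ at fixed $r$, this tends to $\exp(imr^2s^2T/\hbar)$, the usual weight for motion with speed $\sqrt2\,rs$.

Three dimensional fuzzy space, with length parameter $\lambda$, can also be brought to the form (\ref{split}). Now $\mathcal{H}_c$ is the Fock space of two oscillators $a_\alpha$ with number operator $\hat n$. Physical states, and the potential, commute with $\hat n$. On such states the Hamiltonian of \cite{sch}, whose kinetic part is eq.~(15) of \cite{snpc}, reduces to
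\begin{equation}
H\psi=\hbar\omega\big(2\psi-Y_\alpha^\dagger\psi a_\alpha-Y_\alpha\psi a_\alpha^\dagger\big)+\hat V\psi,\qquad
Y_\alpha=\frac{1}{\sqrt{(\hat n+1)(\hat n+2)}}\,a_\alpha,\qquad \omega=\frac{\hbar}{2m\lambda^2}.
\end{equation}
We use this formula to define $H$ on all of $\mathcal{H}_q$. It preserves the eigenspaces of $[\hat n,\cdot\,]$, and its kinetic part is bounded on each of them. Since $\hat V$ is a direct sum of finite matrices, $H$ is essentially self-adjoint on the span of the operators $|l\rangle\langle l'|$ for every potential.

For Glauber states, $z\in\mathbb{C}^2$, one has $\Q(z_\alpha e^{-s|z|^2})=(1+s)^{-\hat n-3}a_\alpha$. The Laplace transform $\int_0^\infty d\sigma\,e^{-p\sigma}I_0(\sigma/2)=(p^2-\frac14)^{-1/2}$, taken at $p=\hat n+\frac32$, then gives $Y_\alpha=\Q(y_\alpha)$ with
\begin{equation}
y_\alpha(z)=z_\alpha\int_0^\infty d\sigma\,e^{3\sigma/2}I_0(\sigma/2)\,e^{-(e^\sigma-1)|z|^2}.
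\end{equation}
Because $I_0(\sigma/2)\le e^{\sigma/2}$, we have $|y|\le|z|^{-1}+|z|^{-3}$, which is locally integrable on $\mathbb{C}^2$. Hence (\ref{split}), (\ref{assume}) and (\ref{pint}) hold with $\hat U=\hat V$ and $h(z)=\hbar\omega(2-\bar y\cdot a-y\cdot a^\dagger)$. Each factor in $\mathcal{B}_n$ is now $e^{-2i\omega\tau}D(i\omega\tau y(z_j))$. For polynomially bounded $\hat V$ and paths avoiding the origin, normal ordering yields
\begin{align}
S={}&\int_0^Tdt\,\Big[\hbar\omega\,(\bar z_0\cdot y+\bar y\cdot z_f-2)-\hbar\,\im(\bar z\cdot\dot z)-\langle z|\hat V|z\rangle\Big]\nonumber\\
&+i\hbar\omega^2\int_0^Tdt\int_0^tdt'\;\bar y\big(z(t')\big)\cdot y\big(z(t)\big)-i\hbar\ln\langle z_0|z_f\rangle .
\label{r3action}
\end{align}
The auxiliary copy of the coordinates in \cite{sch,snpc} is gone. The constraint on physical states is imposed exactly by averaging $K$ over the overall phase of $z_0$. The phase of $z(t)$ does remain an integration variable, besides the position $x_a=\lambda\bar z\sigma_az$.

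It remains to see why (\ref{action}), which contains no explicit kinetic term, describes a massive particle on a space without any symmetry. Let $M$ be a compact K\"ahler manifold of complex dimension $d$. Let $L$ be a Hermitian holomorphic line bundle whose local frames $\ell$, with $|\ell|^2=e^{-\Phi}$, give the metric as $ds^2=2g_{i\bar j}\,dw^id\bar w^j$, $g_{i\bar j}=\partial_i\partial_{\bar j}\Phi$. Take for $\mathcal{H}_c$ the holomorphic sections of $L^k$, and put $\theta=1/k$. Denote by $\Pi$ the projector on $\mathcal{H}_c$, and by $\rho(u)$ the sum of $|s(u)|^2$ over an orthonormal basis. With a unit vector $\varepsilon\in L_u$, the coherent states are defined by $\langle u|s\rangle=s(u)/(\varepsilon^k\sqrt{\rho(u)})$. Then $d\mu=\rho\,d{\rm vol}$ and $\Q(f)=\Pi f\Pi$.

Let $x_a$ be any smooth isometric embedding of $M$ in Euclidean space, and set $\hat y_a=\hat x_a=\Q(x_a)$ and $\hat V=\Q(v)$ with $v$ smooth. After a rescaling, this covers every closed oriented embedded surface. The kinetic operator in (\ref{ham}) is then the matrix Laplacian studied in \cite{adachi}. We shall prove that on every smooth path, modulo $2\pi\hbar$,
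\begin{equation}
S[u]=\int_0^Tdt\,\Big[\frac m2|\dot u|^2-v(u)\Big]+O(\theta^{1/2}).
\label{limit}
\end{equation}
The mass arises as the inertia of the state $\chi$ that is dragged along by the path, as in the cranking model \cite{inglis}. The terms in $h(u)$ and $\hat R$ that depend on the curvature and on the embedding are of order one, so we must also show that they cancel.

We set $\hbar=m=1$ and use three published results, valid for large $k$.
\begin{itemize}
\item[(i)] $(2\pi\theta)^d\rho=1+O(\theta)$ in the $C^1$ norm \cite{zel}.
\item[(ii)] For smooth $f$ and $f'$ there is a smooth function $C_2$ such that, in operator norm, $\Q(f)\Q(f')=\Q(ff'-\theta g^{i\bar j}\partial_if\,\partial_{\bar j}f'+\theta^2C_2)+O(\theta^3)$ \cite{bms,mm}.
\item[(iii)] $\|(1-\Pi)s\|^2\le C\theta\|\bar\partial s\|^2$ for every smooth section $s$ of $L^k$ (the Kodaira-H\"ormander estimate) \cite{mm}.
\end{itemize}
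The isometry condition gives $\sum_a\partial_ix_a\partial_{\bar j}x_a=g_{i\bar j}$. With $E_0=d/2\theta$, it follows from (\ref{hU}) and (ii) that
\begin{equation}
\hat R=\Q(R_0)+O(\theta),\qquad
h(u)=\frac{1}{2\theta^2}\,\Q\big(|x-x(u)|^2\big)-\frac d\theta-\hat R ,
\label{hK}
\end{equation}
for a smooth real function $R_0$.

First we describe the states localized near $u$, by the peak section method \cite{tian}. Choose holomorphic coordinates $w$ centred at $u$, and a frame with $\ell(u)=\varepsilon$, such that $\Phi=|w|^2+O(|w|^4)$. These conditions involve only finitely many derivatives at $u$, and the choice can be made smoothly along a path or locally in $u$. All estimates below are uniform, by compactness. Let $\Theta(|w|)$ be a cutoff equal to one near $w=0$ and supported where $|\Phi-|w|^2|\le|w|^2/4$. For a function $F$ of $\zeta=w/\sqrt\theta$ define the state
\begin{equation}
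[F]=(2\pi\theta)^{-d/2}\,\Pi\big(\Theta F\ell^k\big).
\end{equation}
Its norm is $O(1)$ whenever $|F|\le C(1+|\zeta|)^pe^{|\zeta|^2/4}$. We may therefore Taylor expand inside the bracket, and each power of $w$ contributes a factor $\theta^{1/2}$. If $F$ is a holomorphic polynomial, then $\bar\partial(\Theta F\ell^k)$ is exponentially small. By (iii) the projector can then be omitted, so that
\begin{equation}
\Q(f)[F]=[fF]+O(\theta^\infty)\qquad (F\ \text{holomorphic}).
\label{mult}
\end{equation}
For any polynomial $F(\zeta,\bar\zeta)$, the integral of $\partial_i(\Theta Fe^{-k\Phi}\det g)$ against an antiholomorphic function vanishes. This gives
\begin{equation}
[\bar\zeta_iF]=[\partial_{\zeta_i}F]
-\theta^{-1/2}\big[(\partial_i\Phi-\bar w_i-\theta\,\partial_i\ln\det g)F\big]+O(\theta^\infty).
\label{parts}
\end{equation}
Since $\partial_i\Phi-\bar w_i=O(|w|^3)$ and $\partial_i\ln\det g=O(|w|)$, the second term has an expansion in powers $\theta,\theta^{3/2},\dots$ whose coefficients are brackets of polynomials. Each use of (\ref{parts}) thus either lowers the degree in $\bar\zeta$ or gains a factor $\theta$. Repeating it removes $\bar\zeta$ to any required order.

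The coherent state itself is of this type. Take $F_*=e^{k(\Phi-|w|^2)}/\det g$. By the mean value property, the inner product of $[F_*]$ with a holomorphic section $s$ is $(2\pi\theta)^{d/2}s(u)/\varepsilon^k$, times a constant $1+O(\theta^\infty)$ independent of $s$. By (i), $|u\rangle$ is then $[F_*]$ times a number $1+O(\theta)$. Expanding $F_*$ and using (\ref{parts}), we find
\begin{equation}
|u\rangle=[1+\theta F_\theta]+O(\theta^3),\qquad
\langle u|[F]\rangle=F(0)+O(\theta)\quad(F\ \text{holomorphic}),
\label{cs}
\end{equation}
where $F_\theta$ is a holomorphic polynomial whose degree and coefficients stay bounded as $\theta\to0$. In particular $\Q(f)|u\rangle=f(u)|u\rangle+O(\theta^{1/2})$ for smooth $f$.

Second, we compute $h(u)$ on these states. The Christoffel symbols vanish at $w=0$, so the quadratic Taylor term of the embedding is normal to $M$, while the linear term is tangent. Hence $|x-x(u)|^2=2|w|^2+O(|w|^4)$, with no cubic term. For a holomorphic polynomial $F$, the leading term of $[|\zeta|^2F]$ is $[(d+\zeta\cdot\partial_\zeta)F]$ by (\ref{parts}). Equations (\ref{hK}), (\ref{mult}) and (\ref{parts}) therefore give
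\begin{equation}
h(u)[F]=\theta^{-1}[\zeta\cdot\partial_\zeta F]+[WF]+O(\theta^{1/2}).
\label{hF}
\end{equation}
Here $W$ is a linear map on holomorphic polynomials that is independent of $\theta$ and depends smoothly on $u$ through the chosen coordinates. Let $W_0$ be the image of the constant polynomial $1$, and put $E(u)=W_0(0)$. Since $\|h(u)\|=O(\theta^{-2})$, eqs.~(\ref{cs}) and (\ref{hF}) imply
\begin{equation}
\big\|h(u)|u\rangle\big\|=O(1),\qquad \langle u|h(u)|u\rangle=E(u)+O(\theta^{1/2}).
\end{equation}
Thus $E$ is a real continuous function on $M$.

We can identify $E$ without computing it. For smooth $f$, evaluate ${\rm tr}(\hat R\,\Q(f))$ once from the definition of $\Q(f)$ and once from (\ref{sumrule}):
\begin{equation}
\int d\mu(u)\,f(u)\langle u|\hat R|u\rangle=\int d\mu(u)\,\langle u|h(u)\Q(f)|u\rangle .
\end{equation}
The two integrands are $fR_0+O(\theta^{1/2})$ and $fE+O(\theta^{1/2})$. Multiplying by $(2\pi\theta)^d$ and letting $\theta\to0$, we obtain $\int f(E-R_0)\,d{\rm vol}=0$ for all $f$. Hence
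\begin{equation}
E=R_0 .
\label{cancel}
\end{equation}

Third, we solve (\ref{chi}). Let $\varepsilon(t)$ be parallel along the path. Let $c$ be the holomorphic components of $\dot u$ in the coordinates centred at $u(t)$, so that $|\dot u|^2=2|c|^2$. At a fixed point of $M$ we have $\partial_tw=-c+O(|w|)$ and $\partial_t\ell=\Gamma\ell$, where $\partial_tw$ and $\Gamma$ are holomorphic. Differentiating $-\ln|\ell|^2=|w|^2+O(|w|^4)$ gives ${\rm Re}\,\Gamma=-{\rm Re}(\bar w\cdot\partial_tw)+O(|w|^3)$. Parallel transport and $\partial\Phi(0)=0$ give $\Gamma(0)=0$. Comparing the holomorphic Taylor terms, we conclude that $\Gamma=\bar c\cdot w+O(|w|^3)$. For a holomorphic polynomial $F$ with coefficients smooth in $t$, it follows that
\begin{equation}
\partial_t[F]=\theta^{-1/2}\big[(\bar c\cdot\zeta-c\cdot\partial_\zeta)F\big]+O(1),\qquad
\partial_t[1]=\theta^{-1/2}[\bar c\cdot\zeta]+O(\theta^{1/2}).
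\label{dt}
\end{equation}
Now define $\tilde\chi=e^{i\beta}[1+\theta^{1/2}F_1+\theta F_2]$ by
\begin{equation}
F_1=-i\,\bar c\cdot\zeta,\qquad
\zeta\cdot\partial_\zeta F_2=E-W_0-(\bar c\cdot\zeta)^2,\qquad
\dot\beta=E-|c|^2,\qquad \beta(0)=0 .
\end{equation}
The equation for $F_2$ has a polynomial solution with $F_2(0)=0$, because its right side has no constant term. By (\ref{hF}) and (\ref{dt}), the terms of order $\theta^{-1/2}$ in $\partial_t\tilde\chi-ih\tilde\chi$ cancel, and
\begin{equation}
\partial_t\tilde\chi-ih\tilde\chi
=ie^{i\beta}\big[\dot\beta+|c|^2-(\bar c\cdot\zeta)^2-W_0-\zeta\cdot\partial_\zeta F_2\big]+O(\theta^{1/2})
=O(\theta^{1/2}).
\end{equation}
The evolution (\ref{chi}) is unitary, and $\tilde\chi(0)=|u(0)\rangle+O(\theta^{1/2})$. Hence $\|\chi(T)-\tilde\chi(T)\|=O(\theta^{1/2})$, and (\ref{cs}) gives
\begin{equation}
\langle\chi(T)|u(T)\rangle=e^{-i\beta(T)}+O(\theta^{1/2}).
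\end{equation}

Finally, for parallel $\varepsilon$ the definition of $|u\rangle$ gives $\langle u|\dot u\rangle=-i\,\im(c\cdot\partial\ln\rho)$, which is $O(\theta)$ by (i). Also $\langle u|\hat U|u\rangle=v-R_0+O(\theta^{1/2})$. Inserting these results in (\ref{action}), we get
\begin{equation}
S=\int_0^Tdt\,\big(|c|^2-v+R_0-E\big)+O(\theta^{1/2}).
\end{equation}
The last two terms cancel by (\ref{cancel}), which proves (\ref{limit}).

To summarize, we have represented the real time propagator of a particle on a noncommutative space as the convergent path integral (\ref{pint}), with the action (\ref{action}). These two formulas are the main result. They hold for every finite matrix geometry, with any gauge field and potential and with the error bound (\ref{rate}), and also in the two infinite dimensional settings treated above. On the plane they give the action of \cite{gs} a precise meaning and extend it to all Lipschitz vector potentials. On the fuzzy sphere and fuzzy $\mathbb{CP}^d$ the nonlocal kinetic term is governed by a Riccati equation, and on three dimensional fuzzy space the auxiliary coordinates are removed exactly. On every quantized compact K\"ahler manifold the action tends to the ordinary one, whatever the isometric embedding. This last statement concerns fixed smooth paths without a gauge field, and we have not interchanged the limit $\theta\to0$ with the integration over paths. The corresponding limit for embeddings that are not isometric, to which (\ref{pint}) and (\ref{action}) still apply, is left open.

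\end{document}
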